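# Sharp Bounds on Casimir Terms and the Onset of Shape Instability for Two-Dimensional Critical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract:** We bound the universal part $F$ of the critical free energy of a smooth, simply connected region of arbitrary shape in terms of its area $A$ and edge length $E$. For central charge $c>0$, $F$ lies below its value for the disc of the same edge length by at least $(c/4)\ln(E^2/4\pi A)$, and this coefficient is optimal. For elongated regions the largest possible $F$ is, up to a bounded term, that of a straight strip. When an edge free energy $f_1E$ is included, every non-circular equilibrium shape has $f_1E>2c/3$, which is again optimal. We also show that the square is stable against bending into an annular sector, contrary to an earlier result.

## I. Introduction

At criticality, a bounded two-dimensional system has a universal Casimir free energy $F$ in addition to its bulk and edge terms. Conformal invariance determines $F$ for the strip [1], the disc [2] and the rectangle [3]. Kleban and Peschel [4] treated the circular section and the helical staircase. They found that $F$ competes with the edge term, and that compact shapes become unstable below a cross-over area of order $(c/f_1)^2$. Their analysis covers families with two or three parameters, and they noted the absence of a general argument for the behavior of $F$.

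An expression for $F$ in any simply connected region follows from the conformal anomaly [5], and has been established with corners as well [6]. It involves the Riemann map, however, and does not show directly how $F$ depends on area and edge length. Osgood, Phillips and Sarnak [7] proved that the disc maximizes $F$ at fixed $E$, a statement equivalent to the Lebedev–Milin inequality [8]. That inequality has been refined by Widom [9], and recently by Cai and Shouman [10], whose remainder depends on the isoperimetric ratio

$$I=E^2/4\pi A\ge 1 .$$

Here we obtain sharp results for all smooth, simply connected shapes. Let $F_d(E)$ be the universal term of the disc with edge length $E$. Our main result is

$$F\le F_d(E)-\frac c4\ln I ,\tag{1}$$

with equality only for the disc. The coefficient $c/4$ cannot be increased. At the other extreme we find that, as $I\to\infty$, the supremum of $F$ over plane regions of given $A$ and $E$ is

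$$\sup F=-\frac{\pi c}{96}\,\frac{E^2}{A}-\frac c6\ln\frac AE+O(1).\tag{2}$$

The first term is the Casimir energy of a strip of length $E/2$ and width $2A/E$. Thus the attraction of walls invoked in [4] holds for every shape.

Section II fixes the notation and compares (1) with the earlier bounds. Section III shows that the equation for equilibrium shapes has only circular solutions up to a sharp threshold. From this we derive (1) in Section IV. Section V treats elongated regions, and Section VI the total free energy. Section VII corrects the staircase formula of [4].

We take $c>0$, assume a uniform conformally invariant boundary condition, and measure free energies in units of $k_BT_c$. As in [4], non-universal effects of edge curvature are neglected. The only physical input to Sections II–VI is the anomaly formula (3).

## II. Regions of Arbitrary Shape

Let $z=g(\zeta)$ map the unit disc $\zeta=re^{i\theta}$ conformally onto the region, with $g$ smooth and $g'\ne0$ on the closed disc. Until Section V we allow the region to cover parts of the plane more than once, as a staircase does. Regions with corners are included once the corners are rounded, on any scale.

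The function $\sigma=\ln|g'|$ is harmonic. Writing $\langle\,\cdot\,\rangle$ for the average over the unit circle, we have [5]

$$F=F_d(2\pi)-\frac c6\big(D+\langle\sigma\rangle\big),\qquad D=\frac1{4\pi}\int|\nabla\sigma|^2d^2\zeta .\tag{3}$$

For a free scalar field with Dirichlet boundary conditions, (3) is a theorem, with $c=1$ and $F=\frac12\ln\det(-\nabla^2)$ [7]. Since $E=2\pi\langle e^\sigma\rangle$ and $A=\int e^{2\sigma}d^2\zeta$, we may write

$$F=F_d(E)-\frac c6N,\qquad N=D+\langle\sigma\rangle-\ln\langle e^\sigma\rangle .\tag{4}$$

Both $N$ and $I$ are unchanged by dilatations and by automorphisms of the unit disc. The Lebedev–Milin inequality states that $N\ge0$. We will prove

$$N\ge\frac{\nu+1}{2}\ln I ,\tag{5}$$

where $\nu=2$ for a general region. If the region has a rotational symmetry of order at least two, $\nu$ may be taken equal to that order. The case $\nu=2$ is (1). For the scalar field it says that $\det(-\nabla^2)$ is at most $\sqrt{4\pi A}/E$ times its value for the disc of equal perimeter.

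The constant in (5) cannot be improved. For $\sigma=\epsilon r^m\cos m\theta$ one finds, to leading order,

$$N=\frac{m-1}{4}\,\epsilon^2,\qquad \ln I=\frac{m-1}{2(m+1)}\,\epsilon^2 ,\tag{6}$$

and the choice $m=\nu$ gives the ratio $(\nu+1)/2$.

For comparison, Widom's inequality gives $N\ge\frac12\ln I$ (see Section IV). Cai and Shouman [10] prove $N\ge I-1-\ln I$. Their bound also holds for curved metrics, where it is attained, but it vanishes quadratically at $I=1$. For flat regions, (5) gives the exact linear behavior there, and Section V replaces their slope $1$ at large $I$ by the exact value $\pi^2/4$.

We will need the first variations of these quantities. Let $s$ be the arc length along the edge and $\kappa=e^{-\sigma}(1+\partial_r\sigma)$ the curvature. Define the torsion function $u$ by $\nabla^2u=-2$ in the region and $u=0$ on the edge, and let $q$ be its inward normal derivative. For harmonic $\delta\sigma$, Green's theorem gives

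$$\delta\big(D+\langle\sigma\rangle\big)=\frac1{2\pi}\oint\kappa\,\delta\sigma\,ds,\qquad \delta E=\oint\delta\sigma\,ds,\qquad \delta A=\oint q\,\delta\sigma\,ds .\tag{7}$$

## III. Equilibrium Shapes

By (7), a shape that is stationary for a combination of $F$, $E$ and $A$ satisfies

$$\kappa+\beta q=\alpha\quad\text{on the edge},\tag{8}$$

with constants $\alpha$ and $\beta$. This is an overdetermined problem of the kind introduced by Serrin [11]. We show that any solution other than a disc has

$$\beta A>(\nu+1)\pi .\tag{9}$$

The first step converts (8) into a relation in the interior. Let $S=\{\zeta,z\}$ be the Schwarzian derivative, so that the stress tensor has expectation value $cS/12$. It vanishes identically only for a disc. Let $\tau=dz/ds$ be the counterclockwise unit tangent, with $d\tau/ds=i\kappa\tau$. The composition rule gives

$$\{\zeta,s\}=S\tau^2+\{z,s\}=S\tau^2+i\frac{d\kappa}{ds}+\frac{\kappa^2}{2}.$$

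The left side is real, because $\zeta=e^{i\theta(s)}$ on the edge. Hence $\mathrm{Im}(S\tau^2)=-d\kappa/ds$.

On the edge we also have $u_z=-\frac i2q\bar\tau$. Differentiating along the edge and using $u_{z\bar z}=-\frac12$ gives

$$u_{zz}\tau^2=\frac12(1-\kappa q)-\frac i2\frac{dq}{ds}.$$

Now $u_{zz}$ is holomorphic, and by (8) the quantity $(S+2\beta u_{zz})\tau^2$ is real on the edge. The holomorphic function $\zeta^2g'^2(S+2\beta u_{zz})$ is therefore real on the unit circle, and so constant. It vanishes at $\zeta=0$, whence

$$S=-2\beta\,u_{zz}.\tag{10}$$

Next we introduce the conformal radius $\rho=(1-r^2)|g'|$. It equals $|\psi|^2-|\zeta\psi|^2$ with $\psi=(d\zeta/dz)^{-1/2}$. Both $\psi$ and $\zeta\psi$ solve $\psi_{zz}+\frac12S\psi=0$, so $\rho_{zz}=-\frac12S\rho$. Since $\partial_z\bar S=0$, and both $u$ and $\rho$ vanish on the edge, the integral of $\partial_z[(\rho u_z-u\rho_z)\bar S]$ is zero. With (10) this yields

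$$\int\rho|S|^2d^2z=-2\beta\int\rho\,u_{zz}\bar S\,d^2z=-2\beta\int u\,\rho_{zz}\bar S\,d^2z=\beta\int u\,\rho|S|^2d^2z .\tag{11}$$

Thus, for a non-circular solution, $\beta>0$ and $1/\beta$ is an average of $u$ with weight $\rho|S|^2$.

It remains to bound this average. In the unit disc,

$$\rho|S|^2d^2z=(1-r^2)|H|^2d^2\zeta,\qquad H=g'^{3/2}S=2\,\frac{d^2}{d\zeta^2}\,g'^{-1/2}.$$

Write $H=\sum_{n\ge0}H_n\zeta^n$ and, after a translation, $g=\sum_{m\ge1}b_m\zeta^m$. Then

$$A=\pi\sum_m m|b_m|^2,\qquad \frac1\pi\int(1-r^2)|H|^2d^2\zeta=\sum_n\frac{|H_n|^2}{(n+1)(n+2)},$$

$$u=\frac12\sum_{m,m'}b_m\bar b_{m'}\,e^{i(m-m')\theta}\big(r^{|m-m'|}-r^{m+m'}\big).$$

All these series converge absolutely. In the integral of $u(1-r^2)|H|^2$, the angular integration selects the terms with $m+n=m'+n'$. Call this common value $M$. With $x=r^2$, the radial integral is

$$\frac12\int_0^1(1-x)\big(x^{\max(n,n')}-x^M\big)dx=\sum_{k=\max(n,n')}^{M-1}\frac1{(k+1)(k+2)(k+3)} .$$

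Consequently

$$\frac1\pi\int u\,(1-r^2)|H|^2d^2\zeta=\sum_{M\ge1}\sum_{k=0}^{M-1}\frac{\big|\sum_{n\le k}H_nb_{M-n}\big|^2}{(k+1)(k+2)(k+3)} .\tag{12}$$

We apply the Cauchy–Schwarz inequality to the inner sum, with weights $(n+1)(n+2)$, and use

$$\sum_{n\le k}(n+1)(n+2)=\frac13(k+1)(k+2)(k+3).\tag{13}$$

A given pair $(n,m)$ occurs for exactly $m$ values of $k$, namely $n\le k<n+m$. Hence (12) is at most

$$\frac13\sum_{n,m}\frac{m\,|b_m|^2|H_n|^2}{(n+1)(n+2)}=\frac{A}{3\pi}\cdot\frac1\pi\int(1-r^2)|H|^2d^2\zeta .\tag{14}$$

Together with (11), this gives $\beta A\ge3\pi$.

Equality would require $\varphi_nb_m=\varphi_0b_{n+m}$ for all $n\ge0$ and $m\ge1$, where $\varphi_n=H_n/[(n+1)(n+2)]$. Taking $m=1$ shows that $\varphi_0\ne0$, since $b_1\neq0$ and $H\not\equiv0$. Taking $n=1$ then shows that the $b_m$ form a geometric sequence. But then $g$ is a Möbius map and $S\equiv0$, a contradiction. This proves (9) for $\nu=2$.

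With a symmetry of order $\nu$, we may take $g'$ to be a function of $\zeta^\nu$. Only those $n$ for which $j=n+2$ is a multiple of $\nu$ then occur in $H$. For such $j$,

$$(j^3-j)-\big[(j-\nu)^3-(j-\nu)\big]-(\nu+1)j(j-1)=(j-\nu)\big[(2\nu-1)j-\nu^2+1\big]\ge0 .$$

By induction, the sum in (13), restricted to these $n$, is at most $(k+1)(k+2)(k+3)/(\nu+1)$. The inequality is strict unless $\nu$ divides $k+2$. So the $3$ in (14) may be replaced by $\nu+1$. A non-circular region has some $H_n\ne0$ and some $b_m\ne0$ with $m\ge2$, and the term $k=n+1$ then makes the bound strict. This completes the proof of (9).

## IV. Bound on the Universal Term

To pass from (9) to (5) we follow the strategy of [7], which is to construct a minimizer and then identify it. For $\lambda,\epsilon>0$ consider

$$J=\lambda N+\epsilon N^2-\ln I\tag{15}$$

on all harmonic $\sigma$ with $D<\infty$. In the symmetric case we restrict to symmetric $\sigma$.

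An automorphism of the disc and a dilatation allow us to assume $\langle e^\sigma e^{i\theta}\rangle=0$ and $\langle\sigma\rangle=0$ [7]. The first condition is automatic for symmetric $\sigma$. Under these conditions one has [7, 9]

$$\ln\langle e^\sigma\rangle\le D/2 .$$

Also $A\ge\pi$, by Jensen's inequality. It follows that

$$\ln I\le2\ln\langle e^\sigma\rangle\le D\le2N .\tag{16}$$

Thus $J$ is bounded below, and $D$ is bounded along a minimizing sequence. The inequality $N\ge0$, applied to multiples of $\sigma$, bounds the integrals of all powers of $e^\sigma$. So $E$ and $A$ converge along a weakly convergent subsequence, while $D$ is lower semicontinuous. Hence the minimum is attained.

At the minimum, (7) gives

$$(\lambda+2\epsilon N)\Big(\frac{\kappa}{2\pi}-\frac1E\Big)-\frac2E+\frac qA=0 .\tag{17}$$

This also holds in the symmetric case. There the first variation is itself symmetric, so it vanishes for all $\delta\sigma$ once it does for symmetric ones. Equation (17) is (8) with

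$$\beta A=\frac{2\pi}{\lambda+2\epsilon N}.\tag{18}$$

Initially (17) holds weakly, in the form $\partial_r\sigma+1=\alpha e^\sigma+\beta\,\partial_ru$ at $r=1$, with $\nabla_\zeta^2u=-2e^{2\sigma}$. Since $e^\sigma$ lies in every $L^p$, so does $\partial_r\sigma$ on the circle. Hence $\sigma$ is Hölder continuous, and repeated use of the two equations shows that it is smooth. The minimizer therefore defines a region of the type considered in Section III.

Now choose $\lambda=2/(\nu+1)$. Then (18) gives $\beta A\le(\nu+1)\pi$, so by (9) the minimizer is a disc and $\min J=0$. Letting $\epsilon\to0$ proves (5). A region giving equality in (5) minimizes (15) with $\epsilon=0$. It has $\beta A=(\nu+1)\pi$, and so is again a disc.

The same construction shows that (9) is optimal. Take $\epsilon=1$ and $\lambda$ slightly below $2/(\nu+1)$. By (6) the minimum of $J$ is negative, so the minimizer is a non-circular solution of (8). By (5) it has $N<2/(\nu+1)-\lambda$. As $\lambda$ increases to $2/(\nu+1)$, we get $N\to0$ and $\beta A\to(\nu+1)\pi$. Since $D\le2N$, and the regularity estimates are uniform, $\sigma\to0$ smoothly. These solutions are therefore ordinary plane regions.

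## V. Elongated Regions

For large $I$ a stronger bound is available. We combine the variational property of the Liouville action, familiar from [12], with the method of interior parallels of Payne and Weinberger [13]. In this section the region lies in the plane, and we scale it so that $E=2\pi$.

The function $v=\ln\rho$ satisfies $\nabla^2v=-4e^{-2v}$. In terms of the distance $d$ to the edge, this equation implies $\rho=2d-\kappa d^2+O(d^3)$. Define

$$\mathcal S_\epsilon[V]=\int_{\rho>\epsilon}\big(|\nabla V|^2+4e^{-2V}\big)\,d^2z .$$

We evaluate $\mathcal S_\epsilon[v]$ in the unit disc, where $v=\sigma+\ln(1-r^2)$ and the cutoff lies at $1-r^2=\epsilon e^{-\sigma}$. The term $|\nabla\sigma|^2$ contributes $4\pi D+o(1)$. The cross term contributes $2\oint(\ln\epsilon-\sigma)\partial_n\sigma=-8\pi D+o(1)$, with $n$ the outward normal. The remaining terms give

$$\oint\Big[\frac4{1-r^2}-4+2\ln(1-r^2)\Big]d\theta ,$$

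evaluated at the cutoff. Since $\langle\partial_r\sigma\rangle=0$ and $E=2\pi$, the total is

$$\mathcal S_\epsilon[v]=\frac{8\pi}{\epsilon}+4\pi\ln\epsilon-8\pi-4\pi N+o(1).\tag{19}$$

Let $V$ be a Lipschitz function of $d$ alone, with $e^V=2d-d^2+O(d^3)$. By convexity and the equation for $v$,

$$\mathcal S_\epsilon[V]-\mathcal S_\epsilon[v]\ge2\oint_{\rho=\epsilon}(V-v)\,\partial_nv\,ds=-\oint(\kappa-1)\,ds+o(1)=o(1).\tag{20}$$

Moving the cutoff in $\mathcal S_\epsilon[V]$ to the curve $e^V=\epsilon$ also costs only $o(1)$. The two curves are separated by $(\kappa-1)\epsilon^2/8+O(\epsilon^3)$, the integrand there is $8/\epsilon^2+O(1/\epsilon)$, and $\oint(\kappa-1)ds=0$.

Suppose $I>1/(1-e^{-2})$, and define $\ell\in(0,1)$ and $\omega\in(0,\pi/2)$ by

$$I=\frac1{1-e^{-2\ell}},\qquad \omega\cot\omega=\ell .\tag{21}$$

The ring with radii $e^{-\ell}$ and $1$ then has area $A$. With $t=-\ln(1-d)$ and $\mu=\tan\omega$, we choose

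$$V=-t+\ln\frac{2\sin\mu t}{\mu}\qquad(t\le\ell),$$

and continue $V$ as a constant to larger depths. It increases up to $t=\ell$, where its derivative vanishes. Hence the integrand of $\mathcal S_\epsilon[V]$ is never smaller than its constant value at large depths.

By Sz.-Nagy's inequality [14], the curve at distance $d$ from the edge has length at most $2\pi(1-d)$ for almost every $d$ below the inradius. Equality holds for small $d$. Subtracting the constant value from the integrand, and using the equality of the areas, we see that the action of $V$ on the region is at most its action on the ring. The latter is

$$2\pi\Big[-2\mu\cot\mu t+(1-\mu^2)t-2\ln\sin\mu t\Big]_{t_\epsilon}^{\ell},\qquad t_\epsilon=\frac\epsilon2+\frac{\epsilon^2}4+O(\epsilon^3).$$

Using $\mu\ell=\omega$ and comparing with (19) and (20), we obtain

$$N\ge B(I),\qquad B(I)=\ln(2\cos\omega)-\omega\cot2\omega .\tag{22}$$

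As $\omega\to\pi/2$ one has $I=[\pi(\pi/2-\omega)]^{-1}+O(1)$, and so

$$B(I)=\frac{\pi^2}{4}I-\ln I+O(1).\tag{23}$$

Both terms in (23) are attained by $g=\operatorname{artanh}(b\zeta)$, a strip with rounded ends. Put $\Lambda=-\ln(1-b)$ and let $b\to1$. Then

$$D=-\tfrac12\ln(1-b^4),\qquad A=\pi\operatorname{artanh}b^2,\qquad E=2\Lambda+O(1).$$

Hence $I=2\Lambda/\pi^2+O(1)$ and $N=\Lambda/2-\ln\Lambda+O(1)$, in agreement with (23). With (4), this proves (2).

For later use we note that

$$\frac{dB}{dI}=\Big(\frac{\omega}{\sin\omega}\Big)^2\Big(\frac{\sinh\ell}{\ell}\Big)^2>1.4\qquad(\omega\ge\pi/4).\tag{24}$$

For $\omega\ge1$ the first factor suffices. For $\pi/4\le\omega\le1$ we have $\ell>0.64$, and the product exceeds $(\pi^2/8)(1+0.64^2/3)>1.4$.

At $\omega=\pi/4$ we have $I=1.262\ldots$ and $B=\frac12\ln2>I-1$. So (22) and (24) give $N\ge I-1$ beyond this point, while (5) gives the same for $I\le2$. Our bounds thus improve on that of [10] for every non-circular plane region.

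## VI. Total Free Energies

We now consider $\mathbf F=f_0A+f_1E+F$, where $f_0$ and $f_1>0$ are the bulk and edge free energy densities.

By (7), a shape that is stationary at fixed area satisfies (8) with $\alpha=12\pi f_1/c$, and with $\beta$ proportional to the Lagrange multiplier. Integrating (8) along the edge gives $\alpha E=2\pi+2\beta A$. Hence (9) shows that *every non-circular equilibrium shape*, whether stable or not, satisfies

$$f_1E>\frac{\nu+2}{6}\,c .\tag{25}$$

Without any symmetry assumption, this reads

$$E>E_c=\frac{2c}{3f_1}.\tag{26}$$

The solutions constructed at the end of Section IV, suitably rescaled, come arbitrarily close to equality in (25).

These thresholds agree with those found by deforming the disc. Let $E_0=\sqrt{4\pi A}$, and let $\mathbf F_d$ be the total free energy of the disc of area $A$. From (6), to leading order,

$$\mathbf F-\mathbf F_d=\frac{\epsilon^2}{4}\,\frac{m-1}{m+1}\Big(f_1E_0-\frac{m+2}{6}\,c\Big).\tag{27}$$

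Short wavelengths always lower the free energy in the continuum theory. The last mode to become unstable as the area decreases is $m=2$, at the cross-over area

$$A_c=\frac{E_c^2}{4\pi}=\frac1{9\pi}\Big(\frac c{f_1}\Big)^2 .\tag{28}$$

This has the form found for the rectangle in [4]. The content of (25) is that no branch of equilibria, however far from the disc, reaches an edge length at or below the linear threshold.

The bound (1) also controls finite deformations. For any non-circular region of area $A$,

$$\mathbf F-\mathbf F_d<f_1(E-E_0)-\frac{2c}3\ln\frac E{E_0}.\tag{29}$$

The right side is negative whenever $E\le E_c$. All such shapes therefore have a lower free energy than the disc.

For slightly smaller areas, the restriction on $E$ can be dropped. With $y=\sqrt I$,

$$\mathbf F-\mathbf F_d=\frac c6\Big[4\sqrt{A/A_c}\,(y-1)-\ln y-N\Big].$$

Let $A\le\frac78A_c$, so that $4\sqrt{A/A_c}\le\sqrt{14}$. The value $\omega=\pi/4$ corresponds to $y_1=(1-e^{-\pi/2})^{-1/2}=1.12358\ldots$, where, to four decimals,

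$$\sqrt{14}\,(y_1-1)=0.4624,\qquad 4\ln y_1=0.4661,\qquad B+\ln y_1=0.4631 .$$

For $1<y\le y_1$ the bracket is negative by (5) and the concavity of the logarithm. For $y\ge y_1$ it is negative by (22), because (24) gives

$$\frac{d}{dy}(B+\ln y)>2.8\,y+\frac1y\ge3.8>\sqrt{14}.$$

Thus for $A\le\frac78A_c$ *every other smooth, simply connected plane region of the same area has a lower free energy than the disc*. By (27), this fails for $A>A_c$. We have not settled the interval $\frac78A_c<A\le A_c$ for shapes with $E>E_c$.

No such gap arises if the edge length is fixed and the area is free to vary. The bulk term then acts as a pressure $p=-f_0$. With $A_0=E^2/4\pi$, the free energy relative to the disc of the same edge length is

$$pA_0\Big(1-\frac1I\Big)-\frac c6N .$$

By (5), (6) and $1-1/I\le\ln I$, this is negative for all non-circular shapes *if and only if* $pA_0\le c/4$.

## VII. Finite Helical Staircase

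Finally we return to the staircase of [4], with radii $a<R$ and angle $\phi$. It is the image, under the exponential map, of a rectangle with sides $h=\ln(R/a)$ and $\phi$. An $L$ by $xL$ rectangle has [3]

$$F_r=\frac c2\ln\eta(x)-\frac c4\ln L ,$$

where $\eta(x)$ is the Dedekind function with nome $e^{-2\pi x}$.

Under a conformal map of a rectangle with smooth scale factor $e^\sigma$, the anomaly formula with corners [2, 6] changes $F$ by

$$-\frac c{24\pi}\int|\nabla\sigma|^2-\frac c{16}\sum_{\rm corners}\sigma .$$

Here $\sigma$ is the logarithm of the radius, so

$$F_{st}=\frac c2\ln\eta(\phi/h)-\frac{c\,\phi h}{24\pi}-\frac c4\ln\big(h\sqrt{aR}\,\big).\tag{30}$$

Equation (23) of [4] has $R$ in place of $\sqrt{aR}$, which amounts to assigning the outer scale factor to the two inner corners. The resulting difference, $-ch/8$, is exactly the linear term in equation (38) of [4]. The conclusion drawn there, that every rectangle is unstable to curvature, rests on this term.

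The rectangle with the same $A$ and $E$ as the staircase has sides $L=R-a$ and $xL=\phi(R+a)/2$. Then $L=2\sqrt{aR}\,\sinh(h/2)$ and $\phi/h=(2x/h)\tanh(h/2)$. Expanding (30), we find

$$F_{st}-F_r=c\,h^2\Big[\frac1{96}-\frac{x}{24\pi}-\frac x{24}\,\frac{d\ln\eta}{dx}\Big]+O(h^4).\tag{31}$$

The effect is even in the curvature, as reflection symmetry requires.

For the square, the modular relation $\eta(1/x)=\sqrt x\,\eta(x)$ gives $d\ln\eta/dx=-1/4$. The bracket is then $(\pi-2)/48\pi>0$, so the square is *stable* against this deformation. For large $x$ the bracket behaves as $-(12-\pi^2)x/288\pi$. Long rectangles are thus unstable to bending, but only at second order.

## VIII. Conclusions

We have bounded the Casimir term of an arbitrary smooth, simply connected critical region by its area and edge length, with optimal constants both near the disc and for elongated shapes. The first bound sharpens the theorem of Osgood, Phillips and Sarnak. The second shows that, at given large $E^2/A$, no shape has a weaker attraction of walls than the straight strip, up to a bounded term.

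The Casimir instability found in special geometries is therefore general. The disc is the only equilibrium shape with edge free energy at most $\frac23c\,k_BT_c$, and this constant is exact. At fixed edge length we have found exactly when the disc has the highest free energy of all shapes. At fixed area the corresponding threshold lies between $\frac78A_c$ and $A_c$.
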